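\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\lo}{\Lambda^p_u(w)}
\newcommand{\loq}{\Lambda^q_u(w)}
\newcommand{\nm}[2]{\|#1\|_{\Lambda^{#2}}}
\newcommand{\eps}{\varepsilon}

\title{The Hardy--Littlewood Maximal Operator on Weighted Lorentz Spaces:
a Short Proof of the Carro--Raposo--Soria Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the theorem that
describes the weights $u$ and $w$ for which the Hardy--Littlewood maximal
operator
$$
Mf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f(y)|\,dy,\qquad x\in\Rn,
$$
acts boundedly on a weighted Lorentz space:
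\begin{equation}\label{bounded}
M:\lo\longrightarrow\lo,\qquad 0<p<\infty.
\end{equation}
Two classical results are special cases. For $w=1$ the answer is the $A_p$
condition of Muckenhoupt \cite{Mu}, and for $u=1$ it is the $B_p$ condition of
Ari\~no and Muckenhoupt \cite{AM}. Power weights $w$, which give the spaces
$L^{p,q}(u)$, were studied by Chung, Hunt, and Kurtz \cite{CHK,HK}. The general
problem was settled by Carro, Raposo, and Soria \cite[Theorem 3.3.5]{CRS}. They
found that \eqref{bounded} is equivalent to the validity, for some $q<p$, of
$$
W\Big(u\Big(\bigcup_jQ_j\Big)\Big)\le
C\max_j\Big(\frac{|Q_j|}{|E_j|}\Big)^q\,W\Big(u\Big(\bigcup_jE_j\Big)\Big)
$$
for all finite families of cubes $Q_j$ and sets $E_j\subset Q_j$, where $W$ is
the primitive of $w$. Their full statement (Theorem~\ref{main} below) has six
equivalent conditions. Its difficulty lies in two facts:
\begin{enumerate}
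\item[(A)] it is enough to test \eqref{bounded} on characteristic functions;
\item[(B)] the estimate improves from $p$ to $p-\eps$.
\end{enumerate}

The proof in \cite{CRS} has two stages. First, a lemma of Hunt and Kurtz
\cite{HK} is iterated to bound a sequence of logarithmic moments, and summing
these lowers the exponent for characteristic functions. General functions are
then reached by a restricted weak-type interpolation theorem, which rests on
the $B_p$ theory, the normability of weak Lorentz spaces, and a $K$-functional
computation.

Lerner and P\'erez \cite{LP} gave another approach, valid in quasi-Banach
function spaces, through the local maximal operators $m_\lambda$. There one
iterates the inequality $m_{2^n\lambda\eta}f\le m_\eta(m_\lambda f)$ to get a
power bound for $\|m_\lambda\|$, recovers $M$ by summing the $m_\lambda$ in the
quasi-norm, and computes $\|m_\lambda\|$ on $\lo$. See \cite{AACS,Le} for
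developments of this method. A quick proof of (B) is due to Lerner and Ombrosi
\cite{LO} (see also \cite{Sh}). It uses the Rubio de Francia iteration and the
self-improvement of $A_1$ weights, and it starts from \eqref{bounded} for all
functions, so that (A) needs a separate argument.

Here (A) and (B) come from a single computation. For each $\lambda>0$ we apply
the hypothesis on characteristic functions to the set
$$
G=\{|f|>\delta\lambda\}\cup\{Mf>\lambda\},
$$
and we integrate in $\lambda$. The norm of $Mf$ then appears on both sides,
with the larger coefficient on the left when $\delta$ is small. No estimate is
iterated and no series is summed. We need no interpolation, no auxiliary
operator, and no result on quasi-normed spaces or on classes of weights. The
only tool beyond basic integration theory is the Calder\'on--Zygmund
decomposition of one cube.

The ingredients have well-known sources. Lemma~\ref{pointwise} is a variant of
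Stein's reverse weak-type inequality \cite{St}, which also underlies the
iterations in \cite{HK,LP}. Integrating an inequality between level sets against
a power and absorbing one term is the method of Gehring \cite{Ge} and of Coifman
and Fefferman \cite{CF}. Close in spirit is the work of Kinnunen, Lehrb\"ack,
V\"ah\"akangas, and Yang \cite{KLVY}, who prove (B) for weighted Lebesgue spaces
directly, without reverse H\"older inequalities. The formulas of
Lemma~\ref{norms}, the doubling of $W$, and the elementary equivalence of (iv)
and (v) in Theorem~\ref{main} are all in \cite{CRS}; we include their proofs.
What we believe to be new is the use of the test set $G$, which lets the
absorption start from characteristic functions alone.

Section~\ref{se:pre} contains three short lemmas, and the theorem is proved in
Section~\ref{se:strong}.

\medskip\noindent
{\bf Notation:} Sets and functions are measurable. Cubes have sides parallel to
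the axes and are taken open, which does not affect $M$. The mean of $f$ on $Q$
is $f_Q$. The weight $u\ge0$ is locally integrable on $\Rn$, and
$u(E)=\int_Eu$. The weight $w\ge0$ on $(0,\infty)$ satisfies
$W(t)=\int_0^tw<\infty$ for $t<\infty$, and we exclude the trivial case
$W(u(\Rn))=0$. No doubling condition is imposed on either weight. With
$f_u^*(t)=\inf\{s>0:u(\{|f|>s\})\le t\}$, the spaces $\lo$ and
$\Lambda^{p,\infty}_u(w)$ are defined by the functionals
$$
\nm{f}{p}^p=\int_0^\infty f_u^*(t)^p\,w(t)\,dt,\qquad
\nm{f}{p,\infty}^p=\sup_{t>0}f_u^*(t)^p\,W(t).
$$
We write
$$
\nu(E)=W(u(E))=\nm{\chi_E}{p}^p,
$$
and we shorten $\nu(\{g>s\})$ to $\nu(g>s)$. The set function $\nu$ is monotone,
finite on bounded sets, and continuous along increasing sequences of sets.

\section{Some preliminary results}\label{se:pre}

We begin by expressing both functionals in terms of $\nu$.

\begin{lemma}\label{norms}
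For $0<p<\infty$,
$$
\nm{g}{p}^p=\int_0^\infty ps^{p-1}\nu(|g|>s)\,ds,\qquad
\nm{g}{p,\infty}^p=\sup_{s>0}s^p\,\nu(|g|>s).
$$
In particular, $\nm{g}{p,\infty}\le\nm{g}{p}$.
\end{lemma}

\begin{proof}
The conditions $s<g_u^*(t)$ and $t<u(\{|g|>s\})$ define the same set of pairs
$(s,t)\in(0,\infty)^2$. Both sides of the first identity equal the integral of
$ps^{p-1}w(t)$ over this set. Both sides of the second equal the supremum of
$s^pW(t)$ over it. The last assertion holds because $\nu(|g|>s)$ is
nonincreasing in $s$.
\end{proof}

Our hypothesis will be the boundedness of $M$ on characteristic functions: for
some $0<p<\infty$ and $B\ge1$,
\begin{equation}\label{test}
\nm{M\chi_E}{p}^p\le B\,\nu(E),\qquad E\subset\Rn.
\end{equation}
It allows us to estimate the union of two sets.

\begin{lemma}\label{union}
If \eqref{test} holds, then $\nu(E\cup F)\le2^pB\,\big(\nu(E)+\nu(F)\big)$ for
all $E,F\subset\Rn$.
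\end{lemma}

\begin{proof}
Let $0<r<u(\Rn)$. By continuity, there are a cube $Q$ with $u(Q)=r$ and a
hyperplane cutting $Q$ into two parts of $u$-measure $r/2$. One of the parts,
say $S$, has $|S|\ge|Q|/2$. Thus $\chi_Q\le2M\chi_S$, and \eqref{test} gives
$$
W(r)\le2^pB\,W(r/2).
$$
This is trivial for $r=0$, and it extends to $r=u(\Rn)\le\infty$ by monotone
convergence. Now take $r=u(E\cup F)$, for which $r/2\le\max\{u(E),u(F)\}$.
\end{proof}

The next inequality contains all the geometry that the proof needs. It involves
no weights.

\begin{lemma}\label{pointwise}
Let $f\ge0$ be locally integrable, let $\lambda,\delta>0$, and set
$G=\{f>\delta\lambda\}\cup\{Mf>\lambda\}$. Then, at every point of $\Rn$,
$$
\min\{Mf,\lambda\}\le\delta\lambda+2^n\lambda\,M\chi_G.
$$
\end{lemma}

\begin{proof}
It suffices to check, for every cube $Q$, that
$$
\min\{f_Q,\lambda\}\le\delta\lambda+2^n\lambda\,\frac{|Q\cap G|}{|Q|}.
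$$
If $f_Q>\lambda$, then $Q\subset G$ and this is clear. If $f_Q\le\lambda$, we use
the Calder\'on--Zygmund decomposition: bisect $Q$ repeatedly, stopping at a
subcube as soon as the mean of $f$ on it exceeds $\lambda$. The stopping cubes
are disjoint, their union $P$ lies in $Q\cap G$, and the mean of $f$ on each of
them is at most $2^n\lambda$. By Lebesgue's differentiation theorem,
$f\le\lambda$ a.e.\ on $Q\setminus P$. Hence
$$
\int_{Q\cap G}f\le2^n\lambda|P|+\lambda|(Q\cap G)\setminus P|
\le2^n\lambda|Q\cap G|.
$$
Since $f\le\delta\lambda$ on $Q\setminus G$, the inequality follows.
\end{proof}

\section{Strong-type boundedness}\label{se:strong}

We can now prove (A) and (B) together.

\begin{theorem}\label{key}
Assume \eqref{test}, and let $K=2^{(n+2)p}B^2$. Then $M:\loq\to\loq$ is bounded
for every finite $q>p\,(1-1/K)$.
\end{theorem}

\begin{proof}
The integral $\int_0^1ps^{p-q-1}\,ds$ equals $p/(p-q)>K$ if $q<p$, and it is
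infinite if $q\ge p$. We may therefore fix $\delta\in(0,1/2)$ such that
$$
A:=\int_{2\delta}^1ps^{p-q-1}\,ds>K.
$$

Suppose first that $f\ge0$ is bounded and has compact support. Given
$\lambda>0$, let $G$ be the set in Lemma~\ref{pointwise}. That lemma shows that
$$
\{Mf>s\lambda\}\subset\{2^nM\chi_G>s-\delta\}\subset\{2^{n+1}M\chi_G>s\},
\qquad2\delta<s<1.
$$
Using Lemma~\ref{norms}, then \eqref{test}, and then Lemma~\ref{union}, we get
\begin{equation}\label{level}
\begin{aligned}
\int_{2\delta}^1ps^{p-1}\nu(Mf>s\lambda)\,ds
&\le\nm{2^{n+1}M\chi_G}{p}^p\le2^{(n+1)p}B\,\nu(G)\\
&\le K\,\nu(f>\delta\lambda)+K\,\nu(Mf>\lambda).
\end{aligned}
\end{equation}
For $\eps>0$, put
$$
I(\eps)=\int_\eps^\infty q\lambda^{q-1}\nu(Mf>\lambda)\,d\lambda.
$$
This is finite, because $Mf$ is bounded and $\{Mf>\eps\}$ is a bounded set.
Multiply \eqref{level} by $q\lambda^{q-1}$ and integrate over $\lambda>\eps$. By
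Tonelli's theorem and a change of variables,
$$
\int_{2\delta}^1ps^{p-q-1}I(s\eps)\,ds\le K\delta^{-q}\nm{f}{q}^q+K\,I(\eps).
$$
Since $I(s\eps)\ge I(\eps)$, the left side is at least $A\,I(\eps)$. Subtracting
$K\,I(\eps)$ and letting $\eps\to0$, we obtain
$$
(A-K)\,\nm{Mf}{q}^q\le K\delta^{-q}\,\nm{f}{q}^q.
$$

For arbitrary $f$, apply this to $f_k=\min\{|f|,k\}\chi_{\{|x|\le k\}}$. As
$Mf_k\uparrow Mf$ everywhere, Lemma~\ref{norms} and monotone convergence give
the same inequality for $f$.
\end{proof}

The complete characterization follows.

\begin{theorem}[Carro--Raposo--Soria]\label{main}
For $0<p<\infty$, the following conditions on $u$ and $w$ are equivalent.
\begin{enumerate}
\item[(i)] $M:\lo\to\lo$ is bounded.

\item[(ii)] $\nm{M\chi_E}{p}\le C\nm{\chi_E}{p}$ for all $E\subset\Rn$.

\item[(iii)] For some $q\in(0,p)$, $M:\loq\to\loq$ is bounded.

\item[(iv)] For some $q\in(0,p)$, $\nm{M\chi_E}{q,\infty}\le C\nm{\chi_E}{q}$ for
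all $E\subset\Rn$.

\item[(v)] For some $q\in(0,p)$, all finite families of cubes $Q_1,\dots,Q_J$
and sets $E_j\subset Q_j$ with $|E_j|>0$ satisfy
$$
W\Big(u\Big(\bigcup_jQ_j\Big)\Big)\le
C\max_j\Big(\frac{|Q_j|}{|E_j|}\Big)^q\,W\Big(u\Big(\bigcup_jE_j\Big)\Big).
$$

\item[(vi)] For some $q\in(0,p)$,
$W(t)\big((M\chi_E)_u^*(t)\big)^q\le C\,W(u(E))$ for all $t>0$ and
$E\subset\Rn$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). By Theorem~\ref{key}, (ii) implies both (i) and (iii).
By Lemma~\ref{norms}, (iii) implies (iv), and (iv) can be written as
\begin{equation}\label{weak}
\nu(M\chi_E>s)\le Cs^{-q}\,\nu(E),\qquad s>0,\quad E\subset\Rn.
\end{equation}
Since $M\chi_E\le1$ and $q<p$, integrating \eqref{weak} against $ps^{p-1}\,ds$
over $(0,1)$ gives (ii). Thus (i)--(iv) are equivalent. Condition (vi) is (iv)
with the definition of $\nm{\cdot}{q,\infty}$ written out.

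It remains to compare (v) with \eqref{weak}. Given $Q_j$ and $E_j$, let
$E=\bigcup_jE_j$. For $0<s<\min_j|E_j|/|Q_j|$ we have
$\bigcup_jQ_j\subset\{M\chi_E>s\}$. Letting $s$ increase to this minimum in
\eqref{weak} yields (v).

Conversely, $\{M\chi_E>s\}$ is the union of the open cubes $Q$ with
$|E\cap Q|>s|Q|$, and hence of countably many of them, $Q_1,Q_2,\dots$
Condition (v) with $E_j=E\cap Q_j$ gives
$\nu(Q_1\cup\dots\cup Q_J)\le Cs^{-q}\nu(E)$ for every $J$, and \eqref{weak}
follows in the limit.
\end{proof}

\begin{remark}
(i) In \cite{CRS}, conditions (v) and (vi) are written as quotients. Clearing
the denominators changes nothing, because the conditions of the theorem force
them to be positive. Indeed, if $|E|>0$, then $M\chi_E>0$ everywhere, and
\eqref{test} gives $\nu(E)>0$. Taking small cubes for $E$, we also get $W(t)>0$
for all $t>0$.

(ii) Let $\nu$ be any monotone set function with $\nu(\emptyset)=0$ that is
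finite on bounded sets, is continuous along increasing sequences, and satisfies
$\nu(E\cup F)\le D(\nu(E)+\nu(F))$ for some $D\ge1$. Define $\nm{\cdot}{p}$ by
the first formula of Lemma~\ref{norms}, that is, as a Choquet integral. Then
Theorem~\ref{key} holds with the same proof and with $K=2^{(n+1)p}BD$.
\end{remark}

\begin{thebibliography}{KLVY}

\bibitem[AACS]{AACS} E. Agora, J. Antezana, M.J. Carro, and J. Soria,
\emph{Lorentz--Shimogaki and Boyd theorems for weighted Lorentz spaces},
J. Lond. Math. Soc. (2) \textbf{89} (2014), 321--336.

\bibitem[AM]{AM} M.A. Ari\~no and B. Muckenhoupt,
\emph{Maximal functions on classical Lorentz spaces and Hardy's inequality with
weights for nonincreasing functions},
Trans. Amer. Math. Soc. \textbf{320} (1990), 727--735.

\bibitem[CRS]{CRS} M.J. Carro, J.A. Raposo, and J. Soria,
\emph{Recent developments in the theory of Lorentz spaces and weighted
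inequalities}, Mem. Amer. Math. Soc. \textbf{187} (2007), no.~877;
arXiv:math/0010010.

\bibitem[CHK]{CHK} H.M. Chung, R.A. Hunt, and D.S. Kurtz,
\emph{The Hardy--Littlewood maximal function on $L(p,q)$ spaces with weights},
Indiana Univ. Math. J. \textbf{31} (1982), 109--120.

\bibitem[CF]{CF} R.R. Coifman and C. Fefferman,
\emph{Weighted norm inequalities for maximal functions and singular integrals},
Studia Math. \textbf{51} (1974), 241--250.

\bibitem[Ge]{Ge} F.W. Gehring,
\emph{The $L^p$-integrability of the partial derivatives of a quasiconformal
mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem[HK]{HK} R.A. Hunt and D.S. Kurtz,
\emph{The Hardy--Littlewood maximal function on $L(p,1)$},
Indiana Univ. Math. J. \textbf{32} (1983), 155--158.

\bibitem[KLVY]{KLVY} J. Kinnunen, J. Lehrb\"ack, A.V. V\"ah\"akangas, and D. Yang,
\emph{Self-improving properties of weighted norm inequalities on metric measure
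spaces}, arXiv:2501.17651.

\bibitem[Le]{Le} A.K. Lerner,
\emph{On an improved restricted reverse weak-type bound for the maximal
operator}, arXiv:2601.19272.

\bibitem[LO]{LO} A.K. Lerner and S. Ombrosi,
\emph{A boundedness criterion for general maximal operators},
Publ. Mat. \textbf{54} (2010), 53--71.

\bibitem[LP]{LP} A.K. Lerner and C. P\'erez,
\emph{A new characterization of the Muckenhoupt $A_p$ weights through an
extension of the Lorentz--Shimogaki theorem},
Indiana Univ. Math. J. \textbf{56} (2007), 2697--2722.

\bibitem[Mu]{Mu} B. Muckenhoupt,
\emph{Weighted norm inequalities for the Hardy maximal function},
Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem[Sh]{Sh} A. Shalukhina,
\emph{Self-improving boundedness of the maximal operator on quasi-Banach
lattices over spaces of homogeneous type},
J. Math. Anal. Appl. \textbf{548} (2025), 129419.

\bibitem[St]{St} E.M. Stein,
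\emph{Note on the class $L\log L$}, Studia Math. \textbf{32} (1969), 305--310.

\end{thebibliography}

\end{document}
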